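\documentclass[12pt,reqno]{amsart}

\usepackage[left=3.3cm,right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NZ}{N\!Z}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hNZ}{\widehat{N\!Z}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\LHS}{\operatorname{LHS}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Coh}{\operatorname{Coh}}

\title[The torus link identities from a symmetry]{A short proof of the multiple Rogers--Ramanujan type identities for torus links}
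\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chern's reduction, from $2k$ folds to $k$ folds, of the sums for the Quot and motivic Cohen--Lenstra zeta functions of the $(2,2k)$ torus links. The inner $k$-fold sum is symmetric in two parameters, and once these are exchanged, the outer $k$ sums can be evaluated one at a time. Only the $q$-Pascal rule and the $q$-binomial theorem are assumed. The same argument explains the ``ghost'' parameter of Chern and Huang.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a $q$-series identity that comes from counting modules on a singular curve. Fix a field $\mathbb{K}$ and a positive integer $k$, and let $R=\mathbb{K}[[X,Y]]/(Y(Y-X^k))$ be the planar singularity attached to the $(2,2k)$ torus link. Its \emph{Quot zeta function} in rank $N$ and its \emph{motivic Cohen--Lenstra zeta function} are
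\begin{align*}
Z_{R^{\oplus N}}(t):=\sum_{n\ge 0}[\Quot_{R^{\oplus N},n}]\,t^n,\qquad
\hZ_R(t):=\sum_{n\ge 0}[\Coh_n(R)]\,t^n.
\end{align*}
The coefficients are the motives of the scheme of codimension $n$ submodules of $R^{\oplus N}$ and of the stack of $n$-dimensional $R$-modules, respectively.

Huang and Jiang \cite{HJ2023} expressed both functions as $2k$-fold sums. To write these down, we use the standard notation
\begin{align*}
(A;q)_n:=\prod_{j=0}^{n-1}(1-Aq^j),\qquad
\qbinom{M}{m}_q:=\frac{(q;q)_M}{(q;q)_m(q;q)_{M-m}},
\end{align*}
where the $q$-binomial coefficient is zero unless $0\le m\le M$, and $1/(q;q)_n=0$ for $n<0$. Bold letters such as $\br=(r_1,\ldots,r_k)$ always denote weakly increasing $k$-tuples of nonnegative integers, and $|\br|:=r_1+\cdots+r_k$. With $s_0:=0$, put
\begin{align}\label{eq:g}
g^{\br}_{\bs}:=\prod_{i=1}^k q^{-s_i(r_i-s_i)}\qbinom{r_i-s_{i-1}}{r_i-s_i}_q,
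\end{align}
which vanishes unless $s_i\le r_i$ for all $i$. Put also
\begin{align*}
W(\br):=\frac{q^{r_1^2+\cdots+r_k^2}}{(q;q)_{r_k-r_{k-1}}\cdots(q;q)_{r_2-r_1}(q;q)_{r_1}},\qquad
W_N(\br):=\frac{W(\br)}{(q;q)_{N-r_k}}.
\end{align*}
The two sums, normalized as in \cite{Che2024}, are
\begin{align}
\cZ_k(t,q)&:=\sum_{\br,\bs}W(\br)\,g^{\br}_{\bs}\,\frac{t^{2|\br|-|\bs|}(q;q)_{r_1}}{(tq;q)_{r_1}^2(q;q)_{s_1}},\label{eq:Z-def}\\
\cZ_k(N;t,q)&:=\sum_{\br,\bs}W_N(\br)\,g^{\br}_{\bs}\,\frac{t^{2|\br|-|\bs|}(q;q)_{r_1}}{(tq;q)_{r_1}^2(q;q)_{s_1}}.\label{eq:ZN-def}
\end{align}
Take $q=\mathbb{L}^{-1}$, where $\mathbb{L}$ is the Lefschetz motive. In terms of the numerators $\hNZ_R(t):=(tq;q)_\infty^2\hZ_R(t)$ and $\NZ_{R^{\oplus N}}(t):=(t;q^{-1})_N^2Z_{R^{\oplus N}}(t)$, the formulas of Huang and Jiang read as follows (see \cite[Section~1]{Che2024}):
\begin{align}
\hNZ_R(t)&=(tq;q)_\infty^2\,\cZ_k(t,q),\label{eq:HJ-inf}\\
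\NZ_{R^{\oplus N}}(tq^N)&=(q;q)_N(tq;q)_N^2\,\cZ_k(N;t,q).\label{eq:HJ-fin}
\end{align}
We need these two formulas only to translate results back to geometry. Elsewhere $q$ is an indeterminate, finite sums are rational functions, and infinite sums lie in $\mathbb{Z}[t][[q]]$.

Chern \cite[Theorem~1.4]{Che2024} discovered that half of the summations in \eqref{eq:Z-def} can be removed, and thereby proved a product formula for $\hNZ_R(-1)$ conjectured by Huang and Jiang.

\begin{theorem}[Chern]\label{th:inf}
For every $k\ge 1$,
\begin{align}\label{eq:inf}
\cZ_k(t,q)=\frac{1}{(tq;q)_\infty}\sum_{\bn}\frac{W(\bn)\,t^{2|\bn|}}{(tq;q)_{n_1}}.
\end{align}
\end{theorem}

This is the limiting case of the main theorem of that paper \cite[Theorem~1.7]{Che2024}.

\begin{theorem}[Chern]\label{th:fin}
For every $k\ge 1$ and $N\ge 0$,
\begin{align}\label{eq:fin}
\cZ_k(N;t,q)=\frac{1}{(tq;q)_N}\sum_{\bn}\frac{W_N(\bn)\,t^{2|\bn|}}{(tq;q)_{n_1}}.
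\end{align}
Consequently, with $q=\mathbb{L}^{-1}$,
\begin{align}\label{eq:NZ}
\NZ_{R^{\oplus N}}(tq^N)=\sum_{\bn}t^{2|\bn|}q^{\sum_{i=1}^k n_i^2}\frac{(tq;q)_N}{(tq;q)_{n_1}}\qbinom{N}{n_k}_q\qbinom{n_k}{n_{k-1}}_q\cdots\qbinom{n_2}{n_1}_q.
\end{align}
\end{theorem}

Later, in their work on inert quadratic orders, Chern and Huang \cite[Theorem~1.3]{CH2025} inserted a further parameter $a$. They call it a ghost, since it is absent from the resulting $k$-fold sum. The case $a=1$ is \eqref{eq:fin}.

\begin{theorem}[Chern--Huang]\label{th:ghost}
For every $k\ge 1$ and $N\ge 0$,
\begin{align}\label{eq:ghost}
\sum_{\br,\bs}\frac{W_N(\br)\,g^{\br}_{\bs}\,a^{|\bs|}t^{2|\br|-|\bs|}(aq;q)_{r_1}}{(tq;q)_{r_1}(atq;q)_{r_1}(aq;q)_{s_1}}
=\frac{1}{(atq;q)_N}\sum_{\bn}\frac{W_N(\bn)\,t^{2|\bn|}}{(tq;q)_{n_1}}.
\end{align}
\end{theorem}

These two papers contain the only proofs of Theorem~\ref{th:fin} that we know of. The first \cite[Sections~5--8]{Che2024} passes through a nonterminating $2k$-fold sum, an auxiliary multisum treated by induction, and a second $k$-fold sum. It uses all three of Heine's transformations, a ${}_3\phi_2$ transformation, and an extension of a lemma of Warnaar \cite[Lemma~7.2]{War2023}. The second \cite[Section~4]{CH2025} is also a chain of $q$-hypergeometric transformations, and runs to about a dozen pages.

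Our proof leaves $\br$ fixed and rests on one observation about the sum over $\bs$.

\begin{theorem}\label{th:swap}
For every $\br$,
\begin{align}\label{eq:swap}
\sum_{\bs}g^{\br}_{\bs}\,a^{|\bs|}t^{|\br|-|\bs|}\frac{(aq;q)_{r_1}}{(aq;q)_{s_1}}
=\sum_{\bs}g^{\br}_{\bs}\,t^{|\bs|}a^{|\br|-|\bs|}\frac{(tq;q)_{r_1}}{(tq;q)_{s_1}}.
\end{align}
\end{theorem}

What prevents us from summing \eqref{eq:ZN-def} over $\br$ is the second copy of $(tq;q)_{r_1}$ in the denominator, together with the second copy of $t^{|\br|}$. The case $a=1$ of \eqref{eq:swap} removes both, and a known summation then finishes the proof. Keeping $a$ general costs nothing, so we obtain Theorem~\ref{th:ghost} at the same time.

Both steps have precedents. Without its Pochhammer quotients, \eqref{eq:swap} is the classical fact that a finite abelian group has as many subgroups of a given order as of that index. Delaunay and Jouhet \cite{DJ2014} discuss this symmetry and prove it with Hall--Littlewood functions. The summation over $\br$, which is Lemma~\ref{le:sum} below, is \cite[Theorem~3.2]{Che2024} in different variables, and was used there for the value $t=1$; compare also the bounded skew Cauchy identity in \cite{HJ2023}. Our contribution is the weighted symmetry \eqref{eq:swap} and its use to make that summation applicable for every $t$.

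Sections~\ref{sec:pre}--\ref{sec:proof} prove all four theorems, including both of these steps. Section~\ref{sec:cor} records the special values and the reflection formula that follow.

\section{$q$-Series preliminaries}\label{sec:pre}

It is convenient to work for a while in the base $p:=q^{-1}$. Since $\qbinom{M}{m}_q=q^{m(M-m)}\qbinom{M}{m}_p$, the definition \eqref{eq:g} becomes
\begin{align}\label{eq:g-p}
g^{\br}_{\bs}=\prod_{i=1}^k p^{s_{i-1}(r_i-s_i)}\qbinom{r_i-s_{i-1}}{r_i-s_i}_p.
\end{align}

We assume two textbook facts \cite[Chapter~1]{GR2004}. The first is the \emph{$q$-Pascal rule}
\begin{align}\label{eq:pascal}
p^m\qbinom{M-1}{m}_p=\qbinom{M}{m}_p-\qbinom{M-1}{m-1}_p\qquad(M\ge 1,\ m\in\mathbb{Z}),
\end{align}
and the second is the \emph{$q$-binomial theorem}
\begin{align}\label{eq:qbin}
\sum_{n\ge 0}\frac{(c;p)_n}{(p;p)_n}z^n=\frac{(cz;p)_\infty}{(z;p)_\infty}\qquad(|p|<1,\ |z|<1).
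\end{align}
The latter gives a well-known symmetry of the Al-Salam--Chihara polynomials, written here in homogeneous form.

\begin{lemma}\label{le:A}
For every $n\ge 0$, the polynomial
\begin{align}\label{eq:A}
A_n(x,y;v,w):=\sum_{j=0}^n\qbinom{n}{j}_p x^j(v/x;p)_j\,y^{n-j}(w/y;p)_{n-j}
\end{align}
is symmetric in $x$ and $y$.
\end{lemma}

\begin{proof}
As $A_n$ is a polynomial in $p$, we may suppose that $|p|<1$. Multiplying two copies of \eqref{eq:qbin} gives, for small $z$,
\begin{align*}
\sum_{n\ge 0}A_n(x,y;v,w)\frac{z^n}{(p;p)_n}=\frac{(vz;p)_\infty(wz;p)_\infty}{(xz;p)_\infty(yz;p)_\infty},
\end{align*}
which is symmetric in $x$ and $y$.
\end{proof}

\section{The symmetry in Theorem \ref{th:swap}}

\begin{lemma}\label{le:G}
For every $\br$, the polynomial
\begin{align*}
G_{\br}(x,y;w):=\sum_{\bs}g^{\br}_{\bs}\,x^{|\bs|}y^{|\br|-|\bs|}(w/y;p)_{r_1-s_1}
\end{align*}
is symmetric in $x$ and $y$.
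\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ we have $G_{\br}=A_{r_1}(x,y;0,w)$, and Lemma~\ref{le:A} applies.

Let $k\ge 2$. Using \eqref{eq:g-p} and writing $j$ for $s_1$, we have
\begin{align}\label{eq:G-F}
G_{\br}(x,y;w)=\sum_{j=0}^{r_1}\qbinom{r_1}{j}_p x^jy^{r_1-j}(w/y;p)_{r_1-j}\,F_j(r_2),
\end{align}
where, for $0\le j\le n\le r_2$,
\begin{align*}
F_j(n)&:=\sum_{s_2,\ldots,s_k\ge 0}p^{j(n-s_2)}\qbinom{n-j}{n-s_2}_p x^{s_2}y^{n-s_2}\\
&\qquad\times\prod_{i=3}^k p^{s_{i-1}(r_i-s_i)}\qbinom{r_i-s_{i-1}}{r_i-s_i}_p x^{s_i}y^{r_i-s_i}.
\end{align*}
Here $F_0(n)=G_{(n,r_3,\ldots,r_k)}(x,y;0)$ is symmetric by the induction hypothesis. For $j<n$, the rule \eqref{eq:pascal} with $(M,m)=(n-j,n-s_2)$ gives
\begin{align*}
F_{j+1}(n)=F_j(n)-p^jy\,F_j(n-1).
\end{align*}
Thus $F_j=(yE;p)_jF_0$, where $E$ is the shift $(Ef)(n):=f(n-1)$. Substituting this into \eqref{eq:G-F} and comparing with \eqref{eq:A}, we find that
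\begin{align*}
G_{\br}(x,y;w)=\big(A_{r_1}(x,y;xyE,w)F_0\big)(r_2)=\sum_{l=0}^{r_1}c_l\,(xy)^lF_0(r_2-l),
\end{align*}
where $c_l$ is the coefficient of $v^l$ in $A_{r_1}(x,y;v,w)$. Note that $r_2-l\ge 0$ because $r_1\le r_2$. Each $c_l$ is symmetric in $x$ and $y$ by Lemma~\ref{le:A}, and hence so is every term of the last sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:swap}]
Since $(cq^{r_1};p)_{r_1-s_1}=(cq;q)_{r_1}/(cq;q)_{s_1}$, the two sides of \eqref{eq:swap} are $G_{\br}(a,t;atq^{r_1})$ and $G_{\br}(t,a;atq^{r_1})$.
\end{proof}

\section{Iteration toward the $k$-fold sum}

We next evaluate the sum over $\br$. As in \cite[Section~3]{Che2024}, this is done by iterating a single summation.

\begin{lemma}\label{le:sum}
For every $\bs$ and every $N\ge 0$,
\begin{align}\label{eq:sum}
\sum_{\br}\frac{W_N(\br)\,g^{\br}_{\bs}\,z^{|\br|-|\bs|}}{(zq;q)_{r_1}}=\frac{W_N(\bs)}{(zq;q)_N}.
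\end{align}
\end{lemma}

\begin{proof}
Take $k=1$, $r_1=n$ and $a=q^{-n}$ in \eqref{eq:swap}. Only the term $s_1=n$ survives on the left. Dividing by $a^n(tq;q)_n$, we get the classical identity
\begin{align*}
\frac{1}{(tq;q)_n}=\sum_{j=0}^n\qbinom{n}{j}_q\frac{t^jq^{j^2}}{(tq;q)_j}.
\end{align*}
For $0\le s\le M$, put $(n,j,t)=(M-s,r-s,zq^s)$ and divide by $(zq;q)_s$ to obtain
\begin{align}\label{eq:seed}
\sum_{r=s}^{M}z^{r-s}q^{r(r-s)}\qbinom{M-s}{r-s}_q\frac{1}{(zq;q)_r}=\frac{1}{(zq;q)_M}.
\end{align}

If $s_k>N$, both sides of \eqref{eq:sum} vanish. Otherwise, set $r_{k+1}:=N$. The nonzero terms are those with $s_i\le r_i\le r_{i+1}$ for $1\le i\le k$, and for these, regrouping the $q$-factorials gives
\begin{align*}
W_N(\br)\,g^{\br}_{\bs}\,z^{|\br|-|\bs|}=W_N(\bs)\prod_{i=1}^k z^{r_i-s_i}q^{r_i(r_i-s_i)}\qbinom{r_{i+1}-s_i}{r_i-s_i}_q.
\end{align*}
Now sum over $r_1,r_2,\ldots,r_k$ in this order. By \eqref{eq:seed}, the sum over $r_i$ uses up the $i$-th factor of the product and replaces $1/(zq;q)_{r_i}$ by $1/(zq;q)_{r_{i+1}}$. What remains at the end is $W_N(\bs)/(zq;q)_N$.
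\end{proof}

\section{Theorem \ref{th:inf} and its finitizations}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{th:fin} and \ref{th:ghost}]
All sums below are finite. We have
\begin{align*}
\LHS\eqref{eq:ghost}
&=\sum_{\br}\frac{W_N(\br)\,t^{|\br|}}{(tq;q)_{r_1}(atq;q)_{r_1}}\sum_{\bs}g^{\br}_{\bs}\,a^{|\bs|}t^{|\br|-|\bs|}\frac{(aq;q)_{r_1}}{(aq;q)_{s_1}}\\
\text{\tiny (by \eqref{eq:swap})}
&=\sum_{\br}\frac{W_N(\br)\,t^{|\br|}}{(atq;q)_{r_1}}\sum_{\bs}\frac{g^{\br}_{\bs}\,t^{|\bs|}a^{|\br|-|\bs|}}{(tq;q)_{s_1}}\\
&=\sum_{\bs}\frac{t^{2|\bs|}}{(tq;q)_{s_1}}\sum_{\br}\frac{W_N(\br)\,g^{\br}_{\bs}\,(at)^{|\br|-|\bs|}}{(atq;q)_{r_1}}\\
\text{\tiny (by \eqref{eq:sum})}
&=\frac{1}{(atq;q)_N}\sum_{\bs}\frac{W_N(\bs)\,t^{2|\bs|}}{(tq;q)_{s_1}}.
\end{align*}
This is \eqref{eq:ghost}. Setting $a=1$ gives \eqref{eq:fin}, and \eqref{eq:NZ} then follows from \eqref{eq:HJ-fin}.
\end{proof}

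\begin{proof}[Proof of Theorem \ref{th:inf}]
In $\mathbb{Z}[t][[q]]$, the summands on the two sides of \eqref{eq:fin} are divisible by $q^{\sum_i(r_i^2-r_is_i+s_i^2)}$ and $q^{\sum_i n_i^2}$, respectively, whatever the value of $N$. Both quadratic forms are positive definite, so we may let $N\to\infty$ term by term. Since $W_N\to W/(q;q)_\infty$, the result is \eqref{eq:inf}.
\end{proof}

\section{Special values and the reflection formula revisited}\label{sec:cor}

In this section $q=\mathbb{L}^{-1}$. The first evaluation below is due to Huang and Jiang. The second is their conjecture, proved in \cite[Theorem~1.5]{Che2024}. For the latter we quote Bressoud's identity \cite[Theorem~1]{Bre1980} in the form
\begin{align}\label{eq:Bressoud}
\sum_{\bn}\frac{W(\bn)}{(-q;q)_{n_1}}=\frac{(q^{k+1};q^{2k+2})_\infty^2(q^{2k+2};q^{2k+2})_\infty}{(q;q)_\infty}.
\end{align}

\begin{corollary}
For every $k\ge 1$,
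\begin{align*}
\hNZ_R(1)=1,\qquad
\hNZ_R(-1)=\frac{(q^2;q^2)_\infty(q^{k+1};q^{k+1})_\infty^2}{(q;q)_\infty^2(q^{2k+2};q^{2k+2})_\infty}.
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{eq:HJ-inf} and \eqref{eq:inf},
\begin{align*}
\hNZ_R(t)=(tq;q)_\infty\sum_{\bn}\frac{W(\bn)\,t^{2|\bn|}}{(tq;q)_{n_1}}.
\end{align*}
At $t=1$ the sum equals $1/(q;q)_\infty$, by \eqref{eq:sum} with $\bs=(0,\ldots,0)$, $z=1$ and $N\to\infty$. At $t=-1$ it is given by \eqref{eq:Bressoud}.
\end{proof}

Finally, the reflection formula of Huang and Jiang, proved by $q$-series methods in \cite[Theorem~1.8]{Che2024}, turns out to be one more instance of Theorem~\ref{th:swap}.

\begin{corollary}
For every $k\ge 1$ and $N\ge 0$,
\begin{align*}
\NZ_{R^{\oplus N}}(t)=(t^{2N}\mathbb{L}^{N^2})^k\,\NZ_{R^{\oplus N}}(t^{-1}\mathbb{L}^{-N}).
\end{align*}
\end{corollary}

\begin{proof}
Take $\br=(N,\ldots,N)$. Then $g^{\br}_{\bs}=q^{-N|\bs|}(q;q)_NW_N(\bs)$, so \eqref{eq:NZ} says that
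\begin{align*}
\NZ_{R^{\oplus N}}(tq^N)=\sum_{\bs}g^{\br}_{\bs}\,(t^2q^N)^{|\bs|}\frac{(tq;q)_N}{(tq;q)_{s_1}}.
\end{align*}
Let $a=t^{-1}q^{-N}$, so that $t/a=t^2q^N$ and $a/t=a^2q^N$. Then \eqref{eq:swap} becomes
\begin{align*}
t^{kN}\NZ_{R^{\oplus N}}(aq^N)=a^{kN}\NZ_{R^{\oplus N}}(tq^N).
\end{align*}
Replacing $t$ by $tq^{-N}$, and hence $a$ by $t^{-1}$, gives the claim.
\end{proof}

\end{document}
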